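\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}

\newcommand{\sD}{\mathsf{D}}
\newcommand{\Df}{\sD^{\operatorname{f}}}
\newcommand{\Dr}{\sD^{\operatorname{r}}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\opp}{\operatorname{op}}
\renewcommand{\H}{\operatorname{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lcd}{lcd}
\DeclareMathOperator{\Extreg}{Ext.reg}
\DeclareMathOperator{\holim}{holim}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
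\newtheorem{Notation}[Lemma]{Notation}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Balanced dualizing DG modules]{Balanced dualizing DG modules over cochain DG algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a connected cochain DG algebra with noetherian cohomology to have a balanced dualizing DG module.  It is a DG counterpart of Van den Bergh's existence theorem.

The condition holds whenever the cohomology algebra has a balanced dualizing complex.  This removes the compactness hypothesis from J\o rgensen's duality theorem, and we also obtain a converse to his theorem on Ext regularity.

An example shows that the condition is strictly more general, and that it cannot be expressed in terms of the cohomology algebra.
\end{abstract}

\maketitle

\setcounter{section}{-1}
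\section{Introduction}

The subject of this paper is the existence of dualizing DG modules over cochain DG algebras which need not be commutative.

\begin{Setup}
We fix a field $k$ and a DG $k$-algebra $A = A^{\geq 0}$ with $A^0 = k$.  Its cohomology algebra is denoted by $H$, and $\fm = H^{\geq 1}$.
\end{Setup}

Let $\Gamma$ be the right adjoint to the inclusion of the localizing subcategory $\langle {}_Ak \rangle$ into $\sD(A)$, and let $\Gamma^{\opp}$ be its analogue for DG right-modules.  Write $\Df(A)$ for the category of DG modules whose cohomology is finitely generated over $H$.  J\o rgensen \cite{J} worked with two hypotheses.
\begin{itemize}
\item[(K)] $\langle {}_Ak \rangle$ is generated by a compact DG module $K$ such that $\RHom_A(K,A) \in \langle k_A \rangle$, and likewise for $A^{\opp}$.
\item[(B)] $H$ is noetherian and has a balanced dualizing complex.
\end{itemize}
Assuming (K), he showed that $\Gamma$ and $\Gamma^{\opp}$ are given by tensoring with one DG bimodule.  Assuming (K) and (B), he obtained a duality between $\Df(A)$ and $\Df(A^{\opp})$, and a finiteness theorem for Ext regularity.  He verified (K) when $H$ is noetherian AS regular, when $H$ is finite dimensional, and when $A$ is commutative with $H$ noetherian.

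We replace both hypotheses by a criterion which is also necessary.  A {\em ghost} is a morphism in $\sD(A)$ which is zero on cohomology, and an {\em $n$-fold ghost} is a composite of $n$ ghosts.  The {\em local cohomological dimension} $\lcd A$ is the least $d \geq 0$ such that $\Gamma$ sends $(d+1)$-fold ghosts to ghosts, or $\infty$ if there is none.  We say that $A$ {\em satisfies $\chi$} if the cohomology of $\RHom_A(k,A)$ is bounded above.  Balanced dualizing DG modules are defined in Definition \ref{def:bal}, following Yekutieli \cite{Y}.  The main result is Theorem \ref{thm:main}, which reads as follows.

\smallskip
{\bf Theorem A. }{\em
Let $H$ be noetherian.  Then $A$ has a balanced dualizing DG module $D$ if and only if $A$ and $A^{\opp}$ satisfy $\chi$ and have finite local cohomological dimension.

In this case $D$ is unique up to isomorphism, the bimodule $F = \Hom_k(D,k)$ satisfies $\Gamma \simeq F \otimes^{\rm L}_A -$ and $\Gamma^{\opp} \simeq - \otimes^{\rm L}_A F$, and there is a duality
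\[
  \xymatrix{
    \Df(A) \ar[rrr]<1ex>^-{\RHom_A(-,D)}
    & & & \Df(A^{\opp}). \ar[lll]<1ex>^-{\RHom_{A^{\opp}}(-,D)}
  }
\]
}

The next result shows that (K) can be deleted from J\o rgensen's duality theorem; see Corollary \ref{cor:B}.  Its last part supplies the implication left open in \cite[rmk.\ 2.4]{J}.

\smallskip
{\bf Theorem B. }{\em
If {\rm (B)} holds, then $A$ has a balanced dualizing DG module.  Moreover, a DG module is in $\langle {}_Ak \rangle$ if and only if its cohomology is $\fm$-torsion.
}

The result on Ext regularity extends as well, and acquires a converse; see Theorem \ref{thm:reg}.

\smallskip
{\bf Theorem C. }{\em
Let $H$ be noetherian and let $A$ have a balanced dualizing DG module.  Suppose that $\H(M)$ is bounded below and finite dimensional in each degree.  If $M$ has a semi-free resolution with generators of bounded degree, then $\H(M)$ is finitely generated.  If $k$ has such a resolution, then the converse holds.
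}

Finally, (B) is not necessary, and no property of $H$ could be both necessary and sufficient; see Theorem \ref{thm:example}.

\smallskip
{\bf Theorem D. }{\em
Over $\mathbb{C}$ there is an $A$ with $H$ noetherian such that $A$ has a balanced dualizing DG module, while $H$ has no balanced dualizing complex and the DG algebra $(H,0)$ has no balanced dualizing DG module.
}

Section \ref{sec:cech} constructs a duality without any noetherian assumption.  Section \ref{sec:ghosts} studies $\lcd A$ by means of injective towers.  Theorems A and B are proved in Section \ref{sec:existence}, Theorem C in Section \ref{sec:reg}, and Theorem D in Section \ref{sec:examples}.

Theorem A is modelled on Van den Bergh's theorem \cite[thm.\ 6.3]{VdB}.  Brown, Soto Levins, and Sridhar \cite{BSS} extended that theorem to DG algebras in non-positive cohomological degrees with an additional internal grading.  There the answer depends only on $\H^0(A)$, in contrast to Theorem D.  For homologically smooth cochain DG algebras with noetherian cohomology, Mao \cite{M} proved that $\Df(A)$ consists of the compact objects, so that $\RHom_A(-,A)$ is a duality.

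Several of our tools are borrowed.  The towers of Section \ref{sec:ghosts} are those behind Shamir's spectral sequence \cite{Sh}.  Measuring dimensions by ghosts goes back to \cite{C} and \cite{HL}.  Proposition \ref{pro:fg} adapts an approximation method of \cite{BVdB} and \cite{Rq}.  The example is built from Rogalski's idealizer rings \cite{Ro}, which generalize those of \cite{SZ}.

\begin{Notation}
\label{not}
Noetherian means left and right noetherian.  We write $\otimes$ for $\otimes^{\rm L}_A$, $(-)^\vee$ for $\Hom_k(-,k)$, and $\sD(A^e)$ for the derived category of DG bimodules.  For a DG module, $\inf$, $\sup$, and the terms {\em bounded above}, {\em bounded below}, and {\em locally finite} (finite dimensional in each degree) refer to its cohomology.

A DG module $M$ is {\em cellular} if $M \in \langle k \rangle$ and {\em null} if $\RHom_A(k,M) = 0$.  A {\em cellularization} of $M$ is a morphism $X \to M$ with $X$ cellular and null cone.  It is unique up to unique isomorphism, and gives the distinguished triangle $\Gamma M \to M \to LM$.  If a bimodule $X$ is cellular as a left-module, then so is $X \otimes M$ for each $M$, since $\langle A \rangle = \sD(A)$.

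Let $M_{\geq n}$ be the sum of $M^{>n}$ and a complement to the coboundaries in $M^n$.  It is a DG submodule with cohomology $\H^{\geq n}(M)$, and a sub-bimodule if $M$ is a bimodule.  We use three known facts.
\begin{itemize}
\item If $\sup M \leq s$, then $M$ is isomorphic in $\sD(A)$ to a DG module which is zero in degrees $> s$, and $M$ is cellular \cite[sec.\ 1]{MW}, \cite[lem.\ 2.2]{J}.
\item If $M$ is bounded below, then it has a minimal semi-free resolution, with generators in degrees $\geq \inf M$ \cite[prop.\ 2.4]{MW}.
\item In the derived category of a DG algebra, the closure of a set of objects under $\Sigma$, extensions, coproducts, and summands is the aisle of a t-structure \cite{N}.  In particular, $\Gamma$ exists.
\end{itemize}
\end{Notation}

\section{Section functors and the \v{C}ech bimodule}
\label{sec:cech}

\begin{Lemma}
\label{lem:sup}
Each $M \in \sD(A)$ has $\sup \Gamma M = \sup \RHom_A(k,M)$.
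\end{Lemma}

\begin{proof}
Let $X$ have $\sup X = s \in \mathbb{Z}$.  We can suppose $X^{>s} = 0$.  Since $k$ has a semi-free resolution in degrees $\geq 0$, we get $\sup \RHom_A(k,X) \leq s$.  A non-zero class in $\H^s(X)$ gives a non-zero morphism $\Sigma^{-s}k \to X$, so equality holds.

As $\RHom_A(k,\Gamma M) \cong \RHom_A(k,M)$, it remains to see that $\Gamma M$ is bounded above when $\sup \RHom_A(k,M) \leq s$ for an integer $s$.  The t-structure generated by $\Sigma^{-s}k$ gives a triangle $X \to M \to Y$ where $X$ is cellular, $\sup X \leq s$, and $\H^j\RHom_A(k,Y) = 0$ for $j \leq s$.  For $j > s$ this group lies between $\H^j\RHom_A(k,M)$ and $\H^{j+1}\RHom_A(k,X)$, which are zero.  So $Y$ is null and $\Gamma M \cong X$.
\end{proof}

\begin{Lemma}
\label{lem:bimodule}
There is a morphism $F \to A$ in $\sD(A^e)$ which is a cellularization of left-modules.  It is unique up to isomorphism.
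\end{Lemma}

\begin{proof}
Take the triangle $F \to A \to Q$ in $\sD(A^e)$ with $F \in \langle k \otimes_k A \rangle$ and $Q \in \langle k \otimes_k A \rangle^\perp$.  The left-module $k \otimes_k A$ is a coproduct of shifts of $k$, so ${}_AF$ is cellular.  Since $\RHom_{A^e}(k \otimes_k A,-) \simeq \RHom_A(k,-)$, a bimodule is in $\langle k \otimes_k A \rangle^\perp$ precisely when it is null as a left-module.  Thus ${}_AQ$ is null.

If $F' \to A$ is another such morphism, then its cone is in $\langle k \otimes_k A \rangle^\perp$, so $F \to A$ lifts to $F \to F'$.  On left-modules this is a morphism between cellularizations of $A$, hence a quasi-isomorphism.
\end{proof}

\begin{Remark}
The bimodule $F$ of \cite[def.\ 1.3]{J} has the property in the lemma, by \cite[rmk.\ 1.4]{J}.  So it and its dual are independent of the choice of $K$.  This answers the question in \cite[rmk.\ 5.5]{J}.
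\end{Remark}

\begin{Definition}
A {\em \v{C}ech bimodule} is a morphism $\epsilon : F \to A$ in $\sD(A^e)$ such that $F$ is bounded above and the cone $Q$ satisfies $Q \otimes k = 0 = k \otimes Q$.
\end{Definition}

\begin{Proposition}
\label{pro:cech}
\begin{enumerate}
\item A \v{C}ech bimodule is unique up to isomorphism, and it satisfies $\Gamma \simeq F \otimes -$, $L \simeq Q \otimes -$, $\Gamma^{\opp} \simeq - \otimes F$, and $L^{\opp} \simeq - \otimes Q$.
\item A \v{C}ech bimodule exists if and only if $\Gamma$ and $\Gamma^{\opp}$ preserve coproducts and $A$ and $A^{\opp}$ satisfy $\chi$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) The bimodule $F$ is cellular on each side.  Hence $F \otimes M$ is cellular, and $k \otimes Q = 0$ gives $F \otimes Q = 0$.  Let $f : \Sigma^j k \to Q \otimes M$ be a morphism.  By naturality, its composite with the isomorphism $F \otimes \Sigma^j k \to \Sigma^j k$ factors through $F \otimes Q \otimes M = 0$, so $f = 0$.  Thus $Q \otimes M$ is null and $F \otimes M \to M$ is a cellularization.  Right-modules are treated in the same way, and uniqueness follows from Lemma \ref{lem:bimodule}.

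(2) Necessity follows from (1) and Lemma \ref{lem:sup}.  For sufficiency, let $F \to A \to Q$ come from Lemma \ref{lem:bimodule} and let $F' \to A \to Q'$ be its right-handed version.  Coproducts of null modules are null, so the $M$ with $Q \otimes M$ null form a localizing subcategory.  It contains $A$, so $F \otimes M \to M$ is always a cellularization.  In particular $Q \otimes k = 0$, and symmetrically $k \otimes Q' = 0$.

By Lemma \ref{lem:sup}, $F$ and $F'$ are bounded above, hence cellular on each side.  As in \cite[thm.\ 3.3]{J}, the morphisms $F \leftarrow F \otimes F' \to F'$ are therefore isomorphisms.  They commute with the morphisms to $A$, so $Q \cong Q'$.
\end{proof}

\begin{Definition}
Let $\Dr(A)$ be the full subcategory of those $M \in \sD(A)$ which are bounded below and locally finite and have $\Gamma M$ bounded above.
\end{Definition}

\begin{Proposition}
\label{pro:duality}
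Let $F$ be a \v{C}ech bimodule and set $D = F^\vee$.  Then
\begin{equation}
\label{equ:ld}
  \RHom_A(-,D) \simeq \Gamma(-)^\vee, \qquad
  \RHom_{A^{\opp}}(-,D) \simeq \Gamma^{\opp}(-)^\vee,
\end{equation}
and these functors are quasi-inverse dualities between $\Dr(A)$ and $\Dr(A^{\opp})$.  In particular, $\Gamma M$ is locally finite for $M \in \Dr(A)$.
\end{Proposition}

\begin{proof}
Equation \eqref{equ:ld} is adjointness.  If $N$ is a null left-module, then $\RHom_{A^{\opp}}(k,N^\vee) \cong (k \otimes Q \otimes N)^\vee = 0$.  So $(-)^\vee$ sends null left-modules to null right-modules, and vice versa.

Let $M \in \Dr(A)$.  The morphism $M^\vee \to (\Gamma M)^\vee$ has a null cone and its source is bounded above, so it is a cellularization.  This gives natural isomorphisms
\[
  \Gamma^{\opp}\big((\Gamma M)^\vee\big) \cong M^\vee, \qquad
  \Gamma^{\opp}\big((\Gamma M)^\vee\big)^\vee \cong M.
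\]
For the same reason, $(\Gamma M)^{\vee\vee} \to M^{\vee\vee} \cong M$ is a cellularization.  The evaluation map $\Gamma M \to (\Gamma M)^{\vee\vee}$ is then a morphism between cellularizations of $M$, hence an isomorphism.  This forces $\Gamma M$ to be locally finite.  So $(\Gamma M)^\vee \in \Dr(A^{\opp})$, and symmetry completes the proof.
\end{proof}

\section{Ghosts and injective towers}
\label{sec:ghosts}

\begin{Setup}
In Sections \ref{sec:ghosts} to \ref{sec:reg}, the algebra $H$ is noetherian.
\end{Setup}

Let $\cT$ consist of the DG modules with $\fm$-torsion cohomology.  It is a localizing subcategory, so it contains $\langle k \rangle$.

\begin{Remark}[Injective DG modules]
\label{rmk:inj}
Call $G \in \sD(A)$ {\em injective} if $\H(G)$ is an injective graded $H$-module.  By Brown representability, each injective graded module is the cohomology of such a $G$, and
\[
  \Hom_{\sD(A)}(-,G) \simeq \Hom_H(\H(-),\H(G)).
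\]
As $H$ is noetherian, coproducts of injectives are injective.  Moreover, $\H(G)$ is the direct sum of a coproduct of shifts of $H^\vee$, which is the injective hull of the socle, and a torsion-free injective module.  Correspondingly $G = G_t \oplus G_f$, where $G_t$ is a coproduct of shifts of $A^\vee$ and $G_f \in \cT^\perp$.

Hence $\Gamma G = G_t$ and $LG = G_f$.  So $\H(\Gamma G)$ is the torsion submodule of $\H(G)$, and $\Gamma$ preserves coproducts of injectives.
\end{Remark}

\begin{Remark}[Towers]
\label{rmk:towers}
An {\em injective tower} of $M = M_0$ consists of triangles $M_{n+1} \to M_n \to G^n$ for $n \geq 0$, with $G^n$ injective and $\H(M_n) \to \H(G^n)$ one-to-one.  The modules $\H(\Sigma^n G^n)$ form an injective resolution of $\H(M)$, and we can arrange for it to be minimal.  The morphism $M_n \to M$ is an $n$-fold ghost, and by induction each $n$-fold ghost with target $M$ factors through it.

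Let $M^{(n)}$ be the cone of $M_n \to M$.  The octahedral axiom gives triangles
\begin{equation}
\label{equ:tower}
  G^n \to M^{(n+1)} \to M^{(n)} \to \Sigma G^n.
\end{equation}
For $n \geq 1$ there are exact sequences $0 \to \H(M) \to \H(M^{(n)}) \to \H(\Sigma M_n) \to 0$, with zero transition maps on the right hand terms.  Hence $M \cong \holim M^{(n)}$.

A coproduct of injective towers is an injective tower.  By Remark \ref{rmk:inj} and \eqref{equ:tower}, $\Gamma$ preserves the resulting coproduct of the $M^{(n)}$.
\end{Remark}

\begin{Remark}[The ghost lemma]
\label{rmk:ghost}
Let $W$ be an iterated extension of $n$ objects $V_1, \ldots, V_n$.  If each of $n$ composable morphisms is annihilated by all the functors $\Hom(-,V_i)$, then their composite is annihilated by $\Hom(-,W)$.  For fixed $j$, the same holds for the functors $\H^j(V_i \otimes -)$ and $\H^j(W \otimes -)$.  Both statements follow by induction from a diagram chase; compare \cite{C}.

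The same chase in the triangle $\Gamma M \to M \to LM$ shows that if one of $\Gamma$ and $L$ sends $n$-fold ghosts to ghosts, then the other sends $(n+1)$-fold ghosts to ghosts.
\end{Remark}

\begin{Proposition}
\label{pro:smashing}
If $\lcd A < \infty$, then $\Gamma$ preserves coproducts.
\end{Proposition}

\begin{proof}
Let $n = \lcd A + 1$.  For each $M$ there is an exact sequence
\[
  0 \to \H(\Gamma M) \to \H(\Gamma M^{(n)}) \to \H(\Gamma\Sigma M_n) \to 0.
\]
Given a family of DG modules, map the direct sum of these sequences to the sequence for the coproduct.  The middle map is bijective by Remark \ref{rmk:towers}, so the left hand map is injective.  Since this holds for every family, the right hand map is injective too.  By the snake lemma, the left hand map is bijective.
\end{proof}

The triangle in the following proof is due to Shamir \cite{Sh}.  The new point is to identify it with the cellularization triangle without assuming (K).

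\begin{Theorem}
\label{thm:cohomological}
Suppose that the local cohomology functors $\H^p_{\fm}$ on graded left-$H$-modules vanish for $p > d$, and that $\dim_k \Ext^p_H(k,H) < \infty$ for $p \leq d$.  Then $\lcd A \leq d$, the DG algebra $A$ satisfies $\chi$, and $\cT = \langle k \rangle$.
\end{Theorem}

\begin{proof}
Choose an injective tower of $M$ and set $X_n = \Gamma M^{(n)}$ and $Y^n = \Gamma G^n$.  Suppressing shifts, \eqref{equ:tower} gives long exact sequences
\[
  \H(Y^n) \xrightarrow{i} \H(X_{n+1}) \xrightarrow{q} \H(X_n)
  \xrightarrow{o} \H(Y^n) \xrightarrow{i} \H(X_{n+1}).
\]
Up to signs, the complex $(\H(Y^\bullet),oi)$ is the torsion subcomplex of an injective resolution of $\H(M)$.  So it is exact at $\H(Y^p)$ for $p > d$.

Let $Z_n \subseteq \H(X_n)$ be the image of $q$, which is the kernel of $o$.  We claim that $q : Z_{n+1} \to Z_n$ is bijective for $n > d$.  If $x \in \H(X_{n+1})$, then $oi(ox) = 0$, so $ox = oiy$ for some $y$.  Then $x - iy \in Z_{n+1}$ maps to $qx$, proving surjectivity.  If $x \in Z_{n+1}$ has $qx = 0$, then $x = iy$ with $oiy = 0$.  So $y = oiy'$ and $x = ioiy' = 0$.

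Set $C = \holim X_n$.  By the claim and the Milnor sequence, the projection to $X_{d+1}$ induces
\begin{equation}
\label{equ:C}
  \H(C) \cong Z_{d+1} \subseteq \H(X_{d+1}).
\end{equation}
In particular $C \in \cT$.  The $3 \times 3$ lemma gives a triangle $C \to M \to N$, compatible with the morphisms $X_n \to M^{(n)}$, where $N$ is the fibre of an endomorphism of $\prod LM^{(n)}$.  Each $LM^{(n)}$ is an iterated extension of the $G^p_f$, so $N \in \cT^\perp$.  Therefore $M \mapsto C = C(M)$ is a triangulated functor, right adjoint to the inclusion of $\cT$.

We have $M \in \cT^\perp$ if and only if $Z_{d+1} = 0$, and $Z_{d+1}$ commutes with coproducts of towers.  So $\cT^\perp$ is closed under coproducts, and $C$ preserves coproducts.

Now take a minimal tower of $M = A$.  For $p \leq d$, the module $Y^p$ is a coproduct of shifts of $A^\vee$ indexed by a basis of $\Ext^p_H(k,H)$, so it is bounded above.  By \eqref{equ:C}, $C(A)$ is bounded above, hence cellular.  The $M$ for which $C(M)$ is cellular form a localizing subcategory, so $C(M)$ is always cellular.  This proves $\cT = \langle k \rangle$ and $C \simeq \Gamma$, and $\chi$ follows from Lemma \ref{lem:sup}.

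Finally, \eqref{equ:C} now says that $\H(\Gamma M) \to \H(\Gamma M^{(d+1)})$ is injective.  So $\Gamma$ sends $M_{d+1} \to M$ to a ghost, and $\lcd A \leq d$ by Remark \ref{rmk:towers}.
\end{proof}

\section{Existence of the dualizing DG module}
\label{sec:existence}

\begin{Definition}
\label{def:bal}
A {\em balanced dualizing DG module} is an object $D \in \sD(A^e)$ with the following properties.
\begin{enumerate}
\item $\H(D)$ is finitely generated over $H$ on each side.
\item $D$ has finite injective dimension on each side: for some $n$, each $n$-fold ghost with target $D$ in $\sD(A)$ or $\sD(A^{\opp})$ is zero.
\item The homothety morphisms $A \to \RHom_A(D,D)$ and $A \to \RHom_{A^{\opp}}(D,D)$ are isomorphisms.
\item There is a morphism $A^\vee \to D$ in $\sD(A^e)$ which is a cellularization on each side.
\end{enumerate}
\end{Definition}

By Remarks \ref{rmk:towers} and \ref{rmk:ghost}, condition (2) says that on each side, $D$ is a summand of a finite iterated extension of injectives.

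The main step towards Theorem A is to recognize finite generation from $\Gamma$.  Since $H$ may fail the $\chi$ condition of \cite{AZ}, this cannot be done by inspecting the local cohomology of $\H(M)$.

\begin{Proposition}
\label{pro:fg}
If $A$ and $A^{\opp}$ satisfy $\chi$ and have finite local cohomological dimension, then $\Df(A) = \Dr(A)$ and $\Df(A^{\opp}) = \Dr(A^{\opp})$.
\end{Proposition}

\begin{proof}
By symmetry we need only consider left-modules.  Propositions \ref{pro:smashing} and \ref{pro:cech} provide a \v{C}ech bimodule $F \to A \to Q$.  Let $d$ bound $\lcd A$ and $\lcd A^{\opp}$, and put $e = d+2$.

For $X = X_0$ with finitely generated cohomology, construct triangles $V_a \to X_a \to X_{a+1}$ for $a \geq 0$, where $V_a$ is a finite coproduct of shifts of $A$ and $\H(V_a) \to \H(X_a)$ is a minimal free cover.  The morphism $X \to X_e$ is an $e$-fold ghost.  Its fibre $W(X)$ is an iterated extension of $V_0, \ldots, V_{e-1}$.

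If $M \in \Df(A)$, then $\H(\Gamma W(M)) \to \H(\Gamma M)$ is surjective, and $\Gamma W(M)$ is bounded above because $\Gamma A$ is.  So $M \in \Dr(A)$.  The converse takes three steps.

{\em Step 1. A uniform bound.}  For $n \geq 1$, apply the construction to the {\em right}-module $A_{\geq n}$ and write $W_n = W(A_{\geq n})$.  Let $t$ be the largest degree in which some $\Tor^H_b(k,k)$ with $b \leq e$ is non-zero.  We have
\[
  \Tor^H_a(H^{\geq n},k) \cong \Tor^H_{a+1}(H/H^{\geq n},k),
\]
and $H/H^{\geq n}$ is filtered by copies of $k$ in degrees $0, \ldots, n-1$.  For $a < e$ this graded vector space therefore lies in degrees $[n,n+t]$.  As $\H(X_a)$ is the $a$-th suspension of the $a$-th syzygy of $H^{\geq n}$, the generators of $V_a$ lie in degrees $[n-e,n+t]$.

Call a morphism of left-modules {\em small} if it is zero on $\H^j$ for all $j \in [-t,e]$.  This interval does not depend on $n$.  Small morphisms are annihilated by $\H^n(V_a \otimes -)$ for $a < e$.  By Remark \ref{rmk:ghost}, a composite of $e$ small morphisms is annihilated by $\H^n(W_n \otimes -)$ for every $n \geq 1$.

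{\em Step 2. If $N$ is null, then a composite $N \to N'$ of $e$ small morphisms is zero on $\H^{\geq 1}$.}  By Remark \ref{rmk:ghost}, the functor $L^{\opp} = - \otimes Q$ sends $e$-fold ghosts to ghosts.  Since $A/A_{\geq n}$ is cellular, it follows that
\[
  W_n \otimes Q \to A_{\geq n} \otimes Q \cong Q
\]
is surjective on cohomology.  Choose $w \in \H^0(W_n \otimes Q)$ lifting the image of $1 \in A$.

A class $x \in \H^n(N)$ is a morphism $A \to \Sigma^n N$.  It extends to $Q \to \Sigma^n N$ because $N$ is null, and the image of $w$ under the extension lifts $x$.  So $\H^n(W_n \otimes N) \to \H^n(N)$ is surjective.  Now use Step 1 and naturality.

{\em Step 3. Finite generation.}  Call a DG module $X$ {\em eventually finite} if it is locally finite and $\H^{\geq 0}(X)$ is finitely generated.  As $H$ is noetherian, these modules form a triangulated subcategory.  It contains $A$ and each locally finite module which is bounded above.

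Let $M \in \Dr(A)$.  By Proposition \ref{pro:duality}, $\Gamma M$ and $F = \Gamma A$ are locally finite.  So $\Gamma M$ and $Q$ are eventually finite, and $N_0 = LM$ is null and locally finite.

Given a null, locally finite $N_i$, choose a morphism to $N_i$ from a finite coproduct of shifts of $Q$ which is surjective on $\H^j$ for $j \in [-t,e]$.  Its cone $N_{i+1}$ is null and locally finite, and $N_i \to N_{i+1}$ is small.  The fibre $Z$ of $N_0 \to N_e$ is an iterated extension of finitely many shifts of $Q$, so it is eventually finite.  By Step 2, $\H^{\geq 1}(Z) \to \H^{\geq 1}(N_0)$ is surjective.  Hence $LM$ is eventually finite, and so is $M$.  Since $M$ is bounded below, $M \in \Df(A)$.
\end{proof}

\begin{Theorem}
\label{thm:main}
The following are equivalent.
\begin{itemize}
\item[(i)] $A$ has a balanced dualizing DG module.
\item[(ii)] $A$ and $A^{\opp}$ satisfy $\chi$ and have finite local cohomological dimension.
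\end{itemize}
When they hold, there is a \v{C}ech bimodule $F$, each balanced dualizing DG module $D$ is isomorphic to $F^\vee$ in $\sD(A^e)$, and $\RHom_A(-,D)$ and $\RHom_{A^{\opp}}(-,D)$ are quasi-inverse dualities between $\Df(A)$ and $\Df(A^{\opp})$.
\end{Theorem}

\begin{proof}
First suppose that a \v{C}ech bimodule $F$ exists and set $D = F^\vee$.  By \eqref{equ:ld}, $\Gamma f$ is a ghost precisely when $\Hom(f,\Sigma^j D) = 0$ for all $j$.  Since the $n$-fold ghosts form an ideal stable under shifts, condition (2) of Definition \ref{def:bal} is equivalent to the finiteness of $\lcd A$ and $\lcd A^{\opp}$.

(ii)$\Rightarrow$(i).  Propositions \ref{pro:smashing} and \ref{pro:cech} give a \v{C}ech bimodule $F$, and $D = F^\vee$ satisfies (2).  Propositions \ref{pro:duality} and \ref{pro:fg} give the duality between $\Df(A)$ and $\Df(A^{\opp})$.  Each of its two functors sends $A$ to $D$, proving (1).  Their full faithfulness on the shifts of $A$ is (3).  The morphism $\epsilon^\vee : A^\vee \to D$ has cone $\Sigma Q^\vee$, which is null on each side by the proof of Proposition \ref{pro:duality}.  This proves (4).

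(i)$\Rightarrow$(ii).  Let $\beta : A^\vee \to D$ be as in (4).  By (1), $D$ is bounded below and locally finite.  So $F = D^\vee$ is bounded above, $D \cong F^\vee$, and $\beta^\vee$ is a morphism $F \to A$.  If $Q$ is its cone, then $Q^\vee$ is a shift of the cone of $\beta$.  Hence $(Q \otimes k)^\vee \cong \RHom_A(k,Q^\vee) = 0$, and likewise $k \otimes Q = 0$.

Thus $F$ is a \v{C}ech bimodule.  Proposition \ref{pro:cech} gives $\chi$ on both sides and the uniqueness of $D$, and the first paragraph gives the rest of (ii).
\end{proof}

\begin{Corollary}
\label{cor:B}
If $H$ has a balanced dualizing complex, then the conditions of Theorem \ref{thm:main} hold, and $\cT = \langle k \rangle$.
\end{Corollary}

\begin{proof}
By \cite[thm.\ 6.3]{VdB}, a noetherian connected graded algebra $H$ has a balanced dualizing complex if and only if, on both sides, local cohomology has finite cohomological dimension and $\Ext^p_H(k,N)$ is finite dimensional for each $p$ and each finitely generated $N$.  So Theorem \ref{thm:cohomological} applies to $A$ and to $A^{\opp}$.
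\end{proof}

\section{Ext regularity and finite generation}
\label{sec:reg}

As in \cite{J}, set $\Extreg M = -\inf \RHom_A(M,k) = \sup (k \otimes M)$.  If $M$ is bounded below, then this is the supremum of the degrees of the generators of its minimal semi-free resolution, and no other semi-free resolution has a smaller supremum.  The number $\Extreg k$ is the same on both sides.

The following proves Theorem C.  The two estimates in its proof are those of \cite[prop.\ 4.6]{J}; the new input is Proposition \ref{pro:fg}.

\begin{Theorem}
\label{thm:reg}
Let $A$ have a balanced dualizing DG module, and let $M$ be bounded below and locally finite.
\begin{enumerate}
\item If $\Extreg M < \infty$, then $M \in \Df(A)$.
\item If $\Extreg k < \infty$ and $M \in \Df(A)$, then
\[
  \Extreg M \leq \sup \Gamma M + \Extreg k < \infty.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
If one DG module is zero in degrees $> s$, and a DG module on the other side is semi-free with generators in degrees $\leq r$, then their tensor product is zero in degrees $> r+s$.

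(1) We get $\sup \Gamma M = \sup (F \otimes M) \leq \sup F + \Extreg M < \infty$.  So $M \in \Dr(A) = \Df(A)$.

(2) Since $k \otimes LM \cong k \otimes Q \otimes M = 0$, we have $k \otimes M \cong k \otimes \Gamma M$.  Proposition \ref{pro:fg} shows that $\Gamma M$ is bounded above, and the estimate follows by resolving $k_A$.
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{Example}
Corollary \ref{cor:B} applies whenever $H$ is noetherian AS Gorenstein, by \cite[cor.\ 4.14]{Y}.  It also applies whenever $H$ is graded commutative and noetherian, see \cite[exa.\ 5.2]{J}; no commutativity is required of $A$ itself.
\end{Example}

The rest of the section proves Theorem D.

\begin{Setup}
Let $k = \mathbb{C}$, let $R = k[x_0,x_1,x_2,x_3]$, and let $\phi$ multiply the variables by $1,2,3,5$ respectively.  Let $U$ be $R$ with the new product $fg = \phi^n(f) \circ g$ for $g \in R_n$, where $\circ$ is the product of $R$.  This skew polynomial ring is a noetherian AS regular domain of global dimension $4$.

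Put $y_i = x_i - x_0$ for $i = 1,2,3$, let $\fp \subseteq R$ be the ideal which they generate, and set
\[
  I = \sum_i U y_i, \qquad I' = \sum_i \phi^{-2}(y_i)U, \qquad
  T = k + I, \qquad T' = k + I'.
\]
Then $I_n = \fp_n$ and $I'_n = \phi^{n-3}(\fp)_n$.
\end{Setup}

\begin{Remark}
\label{rmk:idealizer}
The orbit of the point defined by $\fp$ consists of the points $(1:2^n:3^n:5^n)$ for $n \in \mathbb{Z}$.  The value of a non-zero form at the $n$-th point is a non-trivial linear combination of the $n$-th powers of distinct positive numbers.  So each hypersurface contains only finitely many points of the orbit; that is, the orbit is critically dense.

Under this condition, Rogalski \cite[sec.\ 5]{Ro} shows that $T$ is noetherian and that $U$ is a finitely generated left-$T$-module.  The maps $\phi^{-n}$ on $U_n$ identify $U^{\opp}$ with the twist of $R$ by $\phi^{-1}$, and $I'$ with $\phi^{-3}(\fp)$.  So $T'$ is noetherian too, and $U$ is a finitely generated right-$T'$-module.

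The left-module $U/I$ has the resolution
\[
  0 \to U \xrightarrow{\partial_3} U^3 \xrightarrow{\partial_2} U^3 \xrightarrow{\partial_1} U,
\]
where $\partial_j$ is right multiplication by the usual Koszul matrix in the elements $\phi^{1-j}(y_i)$.  Indeed, applying $\phi^j$ to the $j$-th term turns it into the Koszul complex of the $y_i$ over $R$.  Similarly, the dual complex resolves $U/I'$.

After tensoring the resolution with $U/I'$, its degree $n$ part becomes that of the Koszul complex of the $y_i$ over $R/\phi^{n-3}(\fp)$.  This is exact for $n \geq 4$, so
\begin{equation}
\label{equ:tor}
  \dim_k \Tor^U_*(U/I',U/I) < \infty.
\end{equation}
\end{Remark}

\begin{Example}
\label{exa:A}
View $U$ as a DG algebra with zero differential and $U_n$ in cohomological degree $2n$.  Let $P$ be the total DG module of $\partial_2 : U^3 \to U^3$, and let $P^* = \Hom_U(P,U)$.  Up to shifts of the summands, $\H(P)$ is the module of rows $(I,U)$ and $\H(P^*)$ is the module of columns $(U,I')^{\rm t}$.  We choose signs so that the evaluation pairing $\langle -,- \rangle$ into $U$ is matrix multiplication.

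Let $B = P^* \otimes_U P$ be the endomorphism DG algebra of $P$, acting on the right.  Its product is $(\alpha \otimes p)(\alpha' \otimes p') = \alpha \otimes \langle p,\alpha' \rangle p'$.  By \eqref{equ:tor} and the K\"unneth spectral sequence, the multiplicative map $\H(P^*) \otimes_U \H(P) \to \H(B)$ is bijective in high degrees.  By \eqref{equ:tor} again, so is $I' \otimes_U I \to I'I$.  Hence for some $m \geq 1$ there is a multiplicative isomorphism $\H^{\geq m}(B) \cong S^{\geq m}$, where
\[
  S = \begin{pmatrix} T & U \\ I'I & T' \end{pmatrix} \subseteq M_2(U)
\]
and the two off-diagonal entries are shifted by opposite odd integers.  It is compatible with the actions on rows and columns.  Define
\[
  A = k \oplus B_{\geq m}.
\]
This is a connected cochain DG subalgebra of finite codimension in $B$, and $H \cong k \oplus S^{\geq m}$.
\end{Example}

\begin{Theorem}
\label{thm:example}
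In Example \ref{exa:A}, the following hold.
\begin{enumerate}
\item $H$ is noetherian.
\item $H$ has no balanced dualizing complex, and $(H,0)$ has no balanced dualizing DG module.
\item $A$ has a balanced dualizing DG module.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) By Remark \ref{rmk:idealizer}, $S$ is finitely generated over $T \times T'$ on each side, so it is noetherian.  The subalgebra $H$ has finite codimension in $S$.  If $J$ is a left ideal of $H$, choose $z_1, \ldots, z_r \in J$ which generate $SJ$.  Then $\sum Hz_i \subseteq J$ has finite codimension in $SJ$, so $J$ is finitely generated.  The same applies to right ideals.

Note that $\H(P)$ and $\H(P^*)$ are finitely generated over $H$, being submodules of a row and a column of $S$.

(2) The right-$H$-module of rows $(U,U)$ has zero socle, and $\fm$ annihilates $(U,U)/(I,U) \cong U/I$.  So $U/I$ embeds into $\Ext^1_{H^{\opp}}(k,(I,U))$, which is therefore non-zero in arbitrarily high degrees.  By \cite[thm.\ 6.3]{VdB}, $H$ has no balanced dualizing complex.

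Over the DG algebra $(H,0)$, this Ext group is, up to a shift, a summand of the cohomology of $\RHom(k,(I,U))$.  By Lemma \ref{lem:sup}, the finitely generated module $(I,U)$ is not in $\Dr$.  Now use Proposition \ref{pro:fg} and Theorem \ref{thm:main}.

(3) By Corollary \ref{cor:B}, $U$ has a \v{C}ech bimodule $F_U \to U \to Q_U$.  Set
\[
  Q = P^* \otimes_U Q_U \otimes_U P,
\]
and let $F$ be the fibre of the composite $A \to B \to Q$ in $\sD(A^e)$.  It is an extension of $P^* \otimes_U F_U \otimes_U P$ and $\Sigma^{-1}(B/A)$, so it is bounded above.  Write $\Psi = P \otimes - : \sD(A) \to \sD(U)$.  Then $Q \otimes M \cong P^* \otimes_U L_U\Psi M$, where $L_U$ is the functor $L$ of $U$.

Call a morphism over $A$ or $U$ {\em negligible} if its image in cohomology is torsion.  We claim that if $f : M \to M'$ is negligible, then so is $\Psi f$.

The cone $(B/A) \otimes M$ of $M \to B \otimes M$ is cellular, so it has torsion cohomology.  Hence $B \otimes f = P^* \otimes_U \Psi f$ is negligible.  Let $y$ be a homogeneous class in the image of $\H(\Psi f)$.  The $H$-linear map
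\[
  \H(P^*) \to \H(P^* \otimes_U \Psi M'), \qquad \alpha \mapsto \alpha \otimes y
\]
has finitely generated source and torsion image, so it vanishes in high degrees.  Pairing with $\H(P)$ gives $IU_{\geq n}\,y = 0$ for some $n$.  For $\ell \geq n+2$, the space $IU_{\geq n}$ contains $\phi^n(\fp)_\ell + \phi^{n+1}(\fp)_\ell = U_\ell$.  So $y$ is torsion, proving the claim.  The same argument applies to the functor $- \otimes P^*$ on right-modules, with $U_{\geq n}I'$ in place of $IU_{\geq n}$.

The claim for the identity of $k$ says that $\Psi k$ has torsion cohomology.  By Corollary \ref{cor:B} for $U$, it is cellular, so $Q \otimes k = 0$.  Symmetrically, $k \otimes Q = 0$.  Thus $F$ is a \v{C}ech bimodule.  By Proposition \ref{pro:cech}, $A$ and $A^{\opp}$ satisfy $\chi$, and $L \simeq Q \otimes -$.

Since $U$ has global dimension $4$, each $Y \in \sD(U)$ has an injective tower with $Y_5 = 0$.  So $L_UY$ is an iterated extension of five injectives with torsion-free cohomology.  If $G$ is such an injective, then $\Hom(-,G)$ annihilates negligible morphisms.  By Remark \ref{rmk:ghost}, a composite of five negligible morphisms with target $Y$ becomes zero after composition with $Y \to L_UY$.  So it is annihilated by $L_U$.

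Ghosts are negligible, so the claim shows that $L$ annihilates $5$-fold ghosts.  Hence $\lcd A \leq 5$ by Remark \ref{rmk:ghost}, and symmetrically $\lcd A^{\opp} \leq 5$.  Theorem \ref{thm:main} completes the proof.
\end{proof}

\begin{Remark}
Two questions are not decided here.  We do not know whether the conditions of Theorem \ref{thm:main} imply (K); our proofs bypass it.  Nor do we know whether $\lcd A$ is automatically finite when $H$ is noetherian, which is a DG version of a question going back to \cite{AZ}.
\end{Remark}

\end{document}
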